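\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\argmax}{argmax}
\newcommand{\cbf}{\mathbf{c}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title{A Short Hardness Proof for the Stochastic Bilevel Continuous
  Knapsack Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In the stochastic bilevel continuous knapsack problem, a leader buys
  capacity, which a follower then fills according to random item
  values. Buchheim, Henke, and Irmai proved that finding an optimal
  capacity is \#P-hard when these values are independent and uniform
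  on finite sets or on intervals. We give one short proof for both
  cases. If the leader values each item by its size, then the
  follower's order of preference drops out and a newsvendor problem
  remains. We also recover the known refinements of the theorem, and
  show that a single optimal capacity already suffices to solve a
  \#P-hard counting problem. Finally, we give brief derivations of the
  accompanying algorithmic results.

  Keywords: bilevel optimization, newsvendor problem, counting complexity
\end{abstract}

\section{Introduction}

A bilevel problem has two decision-makers: a \emph{leader}, who moves
first, and a \emph{follower}, who responds optimally with respect to an
objective of his own. In the bilevel continuous knapsack problem, the
leader buys a capacity~$b$ at a price of~$\delta$ per unit. The
follower then packs fractions of $n$~items with sizes~$a_i$. Item~$i$
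is worth~$c_i$ to him and~$d_i$ to her. With complete information,
this problem is solved by sorting~\cite{Dempeetal}. Its robust
counterpart is studied in~\cite{BH}.

Buchheim, Henke, and Irmai~\cite{BHI} consider a leader who knows only
the distribution of the follower's value vector~$\cbf$. She has to
solve
\begin{equation}\tag{SP}\label{SP}
\begin{aligned}
  \max_{b\in[b^-,b^+]}\quad & f(b):=\E\big(d^\top x^\cbf(b)\big)-\delta b\;,\\
  \text{where}\quad & x^\cbf(b)\in
  \argmax\,\{\cbf^\top x \colon a^\top x\le b,\ x\in[0,1]^n\}\;.
\end{aligned}
\end{equation}
Their main theorem states that \eqref{SP} is \#P-hard for
\emph{componentwise uniform} distributions. These have independent
components that are uniform on finite sets (the discrete case) or on
intervals (the continuous case). The only proof we know is theirs. It
adds a large item to a \#Knapsack instance and determines the
distribution of the set of items that the follower prefers to it. It
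then averages the corresponding piecewise linear objectives, and
approximates a slope of the average by a bisection that tilts the
vector~$d$. The continuous case needs a second choice of distributions
and a modified computation.

Our observation is that no item has to be compared with any other. For
$d=a$, the leader cares only about how much of her capacity is used,
and this depends only on the signs of the follower's values. She thus
faces the classical newsvendor problem~\cite{AHM}, with a demand that
is a random subset sum. Fair random signs are available in the
discrete and the continuous case alike.

The remaining ingredients are known. The reduction from \#Knapsack and
the idea of searching for a slope are those of~\cite{BHI}. Bisection
over a first-stage price is standard in two-stage stochastic
optimization~\cite{HKW,Buchheim26}, and binary search over the number
of knapsack solutions is used in~\cite{HK}. That stocking decisions
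are \#P-hard when independent demands add up is due to Halman et
al.~\cite{Halman}; see also~\cite{CSL}. Our hard instances are of this
kind, but we do not use their results.

\subsection{Outline and Summary of Results}

Section~\ref{sec:prelim} fixes the conventions.
Section~\ref{sec:main} contains the complete proof of the main
theorem, covering Theorems~2, 3, and~4 of~\cite{BHI} at once. It
consists of Lemma~\ref{lem:news} and Theorem~\ref{thm:main}, and it
does not depend on anything that follows.

In Section~\ref{sec:refine}, we recover the refinements stated
in~\cite{BHI}: hardness for positive follower's values, for
$\delta=0$, and for deciding whether the optimal value is zero. We
also show that the binary search can be dropped altogether, which
appears to be new. Section~\ref{sec:alg} treats the algorithms
of~\cite{BHI} for independent item values, where a monotonicity
argument shortens the error analysis and improves the running time of
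the approximation scheme. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

We use the model of~\cite{BHI}. The sizes~$a_i$ are positive integers,
$d\in\mathbb{Z}^n$, $\delta\ge0$, and $0\le b^-\le b^+\le
A:=\sum_{i=1}^n a_i$. The follower's values may have either sign. His
\emph{profits} $\cbf_i/a_i$ are almost surely nonzero and pairwise
distinct. His response is then unique: he packs the items of positive
profit, in decreasing order of profit, until either these items or the
capacity run out~\cite{Dantzig}. In particular, the optimistic and the
pessimistic setting coincide. We write $[n]:=\{1,\dots,n\}$ and
$a(I):=\sum_{i\in I}a_i$.

To solve \eqref{SP} means to return an optimal capacity. Computing the
optimal value includes evaluating~$f$, as the special case
$b^-=b^+$. As in~\cite{BHI}, hardness refers to polynomial time Turing
reductions, and we start from the \#P-hardness of
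\#Knapsack~\cite{GJ}: given positive integers $a_1,\dots,a_n$ and an
integer $0\le t<A$, count the sets $I\subseteq[n]$ with $a(I)\le t$.
Equivalently, compute
\[
  N:=\#\{I\subseteq[n]\colon a(I)>t\}\;.
\]

\section{Hardness for Componentwise Uniform Distributions}

\subsection{The Main Theorem}\label{sec:main}

\begin{lemma}\label{lem:news}
  Let $d=a$, and let $S$ be the total size of the items with
  $\cbf_i>0$. Then $f(b)=\E\min\{b,S\}-\delta b$. In particular, $f$
  is concave, and for each integer $0\le t<A$ it is linear on
  $[t,t+1]$ with slope $\Prob(S>t)-\delta$.
\end{lemma}

\begin{proof}
  The follower packs a total size of $a^\top x^\cbf(b)=\min\{b,S\}$.
  This is concave in~$b$. As $S$ is an integer, its slope on $[t,t+1]$
  is~$1$ if $S>t$ and~$0$ otherwise.
\end{proof}

\begin{theorem}\label{thm:main}
  Solving \eqref{SP} and evaluating its objective function are both
  \#P-hard, for discrete as well as for continuous componentwise
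  uniform distributions.
\end{theorem}

\begin{proof}
  Given an instance $(a,t)$ of \#Knapsack, set $d:=a$ and
  $[b^-,b^+]:=[0,t+1]$. Let the profits $\cbf_i/a_i$ be independent
  and uniform on $\{-i,i\}$ or on $[-i,i]$, respectively; the
  dependence on~$i$ only serves to exclude ties. In both cases, the
  set of items with $\cbf_i>0$ is a uniformly random subset of~$[n]$,
  so $\Prob(S>t)=N/2^n$. For $K\in[2^n]$ and
  $\delta:=(K-\tfrac12)/2^n$, Lemma~\ref{lem:news} gives
  \begin{equation}\label{eq:slope}
    f(t+1)-f(t)=\big(N-K+\tfrac12\big)/2^n\;.
  \end{equation}
  Hence two evaluations of~$f$ yield~$N$. Moreover, if $N\ge K$, then
  $t+1$ is the only optimal capacity, by concavity. If $N<K$, then
  $t+1$ is not optimal. Any optimal capacity thus tells us whether
  $N\ge K$, and a binary search over~$K$ finds~$N$ with $\Oh(n)$ calls
  to \eqref{SP}.
\end{proof}

\subsection{Refinements}\label{sec:refine}

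It is remarked in~\cite{BHI} that hardness persists for positive
follower's values and for $\delta=0$. To obtain this, we let a large
item take over the role of unused capacity, which leads to instances
similar to those of~\cite{BHI}.

\begin{theorem}\label{thm:positive}
  Theorem~\ref{thm:main} remains true for positive follower's values,
  both under the restriction $d\ge0$, $\delta>0$ and under the
  restriction $\delta=0$.
\end{theorem}

\begin{proof}
  In the instances above, increase all profits by $n+1$. Add an
  item~$0$ with $a_0:=A$ and $d_0:=0$, whose profit is independent and
  uniform on $\{n+1-\eta,n+1+\eta\}$ or on $[n+1-\eta,n+1+\eta]$,
  where $\eta:=2^{-n-2}/n$. For $b\le a_0$, the follower fills the
  knapsack and never gets past item~$0$. Hence
  $f(b)=\E\min\{b,S'\}-\delta b$, where $S'$ is the total size of the
  items preferred to item~$0$, and $f$ is still concave. We have
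  $S'=S$ unless some original profit lies in $[-\eta,\eta]$, which has
  probability at most $n\eta=2^{-n-2}$. So \eqref{eq:slope} holds up
  to an error of $2^{-n-2}$. The difference $f(t+1)-f(t)$ therefore
  keeps its sign and still determines~$N$, which proves the first
  claim.

  Since now $a^\top x^\cbf(b)=b$, we may replace $(d,\delta)$ by
  $(2^{n+1}(d-\delta a),0)$, as in~\cite{BH}. This only multiplies~$f$
  by $2^{n+1}$, which proves the second claim.
\end{proof}

The next statement is Theorem~5 of~\cite{BHI}, and we use the same
extra item to prove it. It excludes every multiplicative approximation
guarantee in polynomial time, unless P\,$=$\,NP.

\begin{theorem}\label{thm:zero}
  For both types of distributions and $b^-=0$, deciding whether
  \eqref{SP} has optimal value zero is \#P-hard.
\end{theorem}

\begin{proof}
  Take $a$ and~$\cbf$ as in Theorem~\ref{thm:main}, but $d:=2^na$ and
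  $\delta:=0$. Then $f(b)=\sum_{I\subseteq[n]}\min\{b,a(I)\}$ is
  nondecreasing and $N=f(t+1)-f(t)$. Add an item of size~$1$ with
  leader's value $-K\le0$ and with a profit that is uniform on
  $\{n+1,n+2\}$ or on $[n+1,n+2]$. It is always packed first, so the
  optimal value over $[0,s+1]$ is $\max\{0,f(s)-K\}$. For
  $s\in\{t,t+1\}$, a binary search over $K\in\{0,\dots,2^nA\}$ thus
  finds the integer~$f(s)$.
\end{proof}

Finally, we remove the binary search from Theorem~\ref{thm:main}. For
this we use \#Partition: given positive integers $w_1,\dots,w_m$ with
sum~$2t$, compute the number~$P$ of sets $I\subseteq[m]$ with
$w(I)=t$. This problem is \#P-hard; see, e.g.,
\cite[Appendix~A]{GNR}, where it is used for a related expectation of
a sum with random signs.

\begin{theorem}\label{thm:one}
  For both types of distributions, \#Partition can be solved in
  polynomial time with a single call to \eqref{SP}.
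\end{theorem}

\begin{proof}
  Let $H:=4^m$, and take $n:=3m+1$ items with the sizes
  \[
    2Hw_1,\dots,2Hw_m \quad\text{and}\quad 1,2,4,\dots,H\;.
  \]
  Choose $d=a$ and~$\cbf$ as in Theorem~\ref{thm:main}. Set
  $[b^-,b^+]:=[0,A]$, $K:=H-\tfrac12$, and
  $\delta:=\tfrac12-K/2^n>0$. Let $M:=(A+1)/2=2Ht+H$. We claim that
  every optimal capacity $M+y$ satisfies
  \[
    P=\lfloor K/y\rfloor\;.
  \]
  As $S$ and $A-S$ have the same distribution, $\Prob(S\ge
  M)=\tfrac12$. By uniqueness of binary expansions, each of the
  numbers $M,\dots,M+H-1$ is the size of exactly $P$~sets of
  items. By Lemma~\ref{lem:news}, the slope of~$f$ on $[M+j-1,M+j]$ is
  therefore
  \[
    \tfrac12-jP/2^n-\delta=(K-jP)/2^n\neq0
    \qquad\text{for } j=0,\dots,H\;.
  \]
  If $P=0$, concavity gives $y\ge H>K$, and the claim holds. Otherwise
  it gives $y=\lfloor K/P\rfloor$. From $P<2^m$ we get $P^2\le K$ and
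  hence $y\ge P$. Thus $yP\le K<(y+1)P\le y(P+1)$, as claimed.
\end{proof}

\section{Algorithms for Independent Item Values}\label{sec:alg}

We close with the positive results of~\cite{BHI} for independent
components. Running times count arithmetic operations and oracle
calls. We now admit ties and break them by item index. If $T_i$
denotes the total size of the items preferred to item~$i$, then
\begin{equation}\label{eq:x}
  x_i^\cbf(b)=\mathbf{1}_{\{\cbf_i>0\}}\cdot
  \min\big\{1,\max\{0,(b-T_i)/a_i\}\big\}\;.
\end{equation}

\subsection{Pseudo-Polynomial Running Time}

The following algorithm is the dynamic program of~\cite{BHI}, written
as a product of polynomials.

\begin{theorem}\label{thm:pseudo}
  Let the components of~$\cbf$ be independent. If each has at most
  $m$~values, listed in sorted order, then \eqref{SP} can be solved in
  time $\Oh(mn^2A)$. If each is uniform on an interval, then it can be
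  solved in time $\Oh(n^4A)$.
\end{theorem}

\begin{proof}
  Let $F_i$ be the distribution function of~$\cbf_i$. Let
  $q_{ij}(\gamma)$ be the probability that $j$ is preferred to~$i$
  when $\cbf_i=\gamma$. By independence,
  \[
    G_i(z):=\E\big(\mathbf{1}_{\{\cbf_i>0\}}z^{T_i}\big)
    =\int_{(0,\infty)}\prod_{j\ne i}
    \big(1-q_{ij}(\gamma)+q_{ij}(\gamma)z^{a_j}\big)\,dF_i(\gamma)\;.
  \]
  By \eqref{eq:x}, for each integer~$s$ the function $f(b)+\delta b$
  is linear on $[s,s+1]$, and its slope is the coefficient of~$z^s$ in
  $\sum_i\frac{d_i}{a_i}(1+z+\dots+z^{a_i-1})G_i(z)$. Given the~$G_i$,
  prefix sums thus yield all of~$f$, and a maximizer, in time
  $\Oh(nA)$.

  For finite supports, the required values of each~$q_{ij}$ are found
  in time $\Oh(m)$ by merging two sorted lists. Each~$G_i$ is then a
  sum of at most $m$~products, and each product can be expanded in
  time $\Oh(nA)$. For intervals, the support of~$\cbf_i$ splits into
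  $\Oh(n)$ pieces on which all~$q_{ij}$ are affine. On each piece, the
  product has degree less than~$n$ in~$\gamma$, so it can be expanded
  and integrated in time $\Oh(n^2A)$.
\end{proof}

\subsection{Additive Approximation}

We discretize by quantiles as in~\cite{BHI}, where the resulting
running time is $\Oh(n^4A^2D/\varepsilon)$ with $D:=\sum_i|d_i|$.

\begin{theorem}\label{thm:approx}
  Let the components of~$\cbf$ be independent and given by oracles for
  their quantile functions~$Q_i$. Then \eqref{SP} can be solved up to
  an additive error $\varepsilon>0$ in time
  $\Oh(n^2A+n^3AD/\varepsilon)$.
\end{theorem}

\begin{proof}
  Set $m:=\lfloor nD/\varepsilon\rfloor+1$. Replace each~$\cbf_j$ by
  $Q_j((k-\tfrac12)/m)$, with $k$ drawn independently and uniformly
  from~$[m]$. This rounds~$F_j$ to the nearest multiple of $1/m$, so
  the probability of any half-line changes by at most $1/(2m)$. The
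  same bound holds for
  $\E\varphi(\cbf_j)=\int_0^1\Prob(\varphi(\cbf_j)>u)\,du$ whenever
  $\varphi\colon\mathbb{R}\to[0,1]$ is monotone.

  By \eqref{eq:x}, $x_i^\cbf(b)\in[0,1]$ is monotone in each single
  component of~$\cbf$. Replacing the components one at a time, we see
  that $\E x_i^\cbf(b)$ changes by at most $n/(2m)$. Hence $f(b)$
  changes by at most $nD/(2m)\le\varepsilon/2$, for every~$b$. An
  optimal capacity of the discretized instance is therefore
  $\varepsilon$-optimal, and Theorem~\ref{thm:pseudo} finds one.
\end{proof}

\section{Conclusion}\label{sec:concl}

The stochastic bilevel continuous knapsack problem is already \#P-hard
when the leader is indifferent to the order in which the follower
packs. Her optimal capacity is then a quantile of a random subset sum.
The proof of Theorem~\ref{thm:main} uses nothing about the
distribution except that the signs of the item values are independent
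and fair. It therefore applies equally to, for example, independent
centered normal values.

\end{document}
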